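\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
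\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{The spectrum of the L\'evy Fokker--Planck operator without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L\'evy Fokker--Planck operator $L_s$ governs the fractional heat flow in self-similar variables. Chan, Fontelos and Gonz\'alez diagonalized it on a Hilbert space of radial functions in dimension $n\geq2$. We remove both restrictions. We construct a larger Hilbert space in which $L_s$ is self-adjoint, with an explicit orthonormal basis of eigenfunctions and spectrum $\{k+\frac{j}{2s}:j,k\in\bN\}$, and we show that it is essentially maximal.

One would like such a space to contain the test functions, as happens for $s=1$. We prove that this is impossible for every $s\in(0,1)$. We also compute the exact time after which a solution with rapidly decaying data can be treated by self-adjoint methods. The answer changes at $s=\frac12$.

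Giving up self-adjointness, we obtain a Hilbert space that does contain the test functions, in which $L_s$ has compact resolvent, the same spectrum, and a complete system of eigenfunctions. Finally, we find the spectrum of the fractional Ornstein--Uhlenbeck operator in $L^q$ of its invariant measure.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $s\in(0,1)$ and $n\geq1$. We study the large time behavior of the problem
\begin{equation}\label{heat}
\varphi_\tau+(-\Delta)^s\varphi=0\quad\text{in }(0,\infty)\times\R^n,\qquad \varphi|_{\tau=0}=u,
\end{equation}
with no symmetry assumption on $u$. Its fundamental solution $G_\tau$ is given by $\widehat G_\tau(\xi)=e^{-\tau|\xi|^{2s}}$, and the profile $G:=G_1$ satisfies $G\asymp\jp{x}^{-n-2s}$ \cite{BG}. In self-similar variables,
\[
(S(t)u)(x):=e^{\frac{nt}{2s}}\varphi\big(e^t-1,e^{\frac t{2s}}x\big),
\]
the equation becomes $\p_tS(t)u+L_sS(t)u=0$, where
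\[
L_su:=(-\Delta)^su-\frac1{2s}x\cdot\nabla u-\frac n{2s}u
\]
is the L\'evy Fokker--Planck operator.

For $s=1$ there is a complete theory in $L^2(\R^n,e^{|x|^2/4})$ \cite{EK}. This space contains all test functions, $L_1$ is self-adjoint in it, and the Hermite expansion gives the asymptotics of \eqref{heat} to every order.

For $s<1$, Chan, Fontelos and Gonz\'alez \cite{CFG} introduced the space $\mathds L^2_\dag$ of radial $u$ such that the function $u^\dag$, defined by $\widehat{u^\dag}(\xi)=\widehat u(|\xi|^{1/s})$, lies in $L^2(\R^n,e^{|x|^2/4})$. Their main theorem states that, for $n\geq2$, the functions $(-\Delta)^{sk}G$ form an orthogonal basis of $\mathds L^2_\dag$ and are eigenfunctions of $L_s$ with eigenvalues $k\in\bN$. We extend this theorem to non-radial functions in every dimension, and then determine how much of the classical picture can survive.

We write $\rho=|\xi|^{2s}$ and $\omega=\xi/|\xi|\in\bS:=\bS^{n-1}$. In Fourier variables,
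\begin{equation}\label{fourier}
\widehat{L_su}=(\rho+\rho\,\p_\rho)\widehat u,\qquad
\widehat{S(t)u}(\xi)=e^{-(1-e^{-t})\rho}\,\widehat u\big(e^{-\frac t{2s}}\xi\big).
\end{equation}

\begin{defi}
A \emph{self-adjoint realization} of $L_s$ is a Hilbert space $H$, continuously embedded in $\cS'(\R^n)$, with a self-adjoint operator $A$ such that $\widehat{Af}=(\rho+\rho\,\p_\rho)\widehat f$ in $\cD'(\R^n\setminus\{0\})$ for all $f\in D(A)$.
\end{defi}

The definition does not ask for discrete spectrum, a lower bound or rotation invariance. Set
\[
\Sigma:=\Big\{k+\frac j{2s}:j,k\in\bN\Big\},\qquad
E_\nu:=\Span\Big\{\p^\alpha(-\Delta)^{sk}G:\ k+\frac{|\alpha|}{2s}=\nu\Big\},\qquad \cE:=\bigoplus_{\nu\in\Sigma}E_\nu .
\]
Let $\cP_\ell$ be the space of spherical harmonics of degree $\ell$. The elements of $E_\nu$ are the functions with Fourier transform $Y(\omega)\rho^\nu e^{-\rho}$, where
\begin{equation}\label{Ynu}
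Y\in\cY_\nu:=\bigoplus_{\ell\in I_\nu}\cP_\ell,\qquad I_\nu:=\Big\{\ell\in\bN:\ \nu-\frac\ell{2s}\in\bN+\frac1s\bN\Big\}.
\end{equation}
For $b\in\R$, let $\bH^b$ be the space of all $u\in\cS'$ of the form
\begin{equation}\label{norm}
\widehat u=e^{-\rho}\sum_{\nu\in\Sigma}Y_\nu(\omega)\rho^\nu,\qquad
\|u\|_b^2:=\sum_{\nu\in\Sigma}(1+\nu)^{2b}\,\Gamma(\nu+1)\Gamma(\nu+\tfrac n2)\,\|Y_\nu\|^2_{L^2(\bS)}<\infty,
\end{equation}
with $Y_\nu\in\cY_\nu$. We put $\bH:=\bH^0$ and $\bH^{-\infty}:=\bigcup_b\bH^b$.

We say that $u\in\cS'$ is \emph{admissible} if $\widehat u$ is a continuous function of polynomial growth and there are $Y_\nu\in\cY_\nu$ such that, for every $\mu>0$,
\begin{equation}\label{admissible}
e^{\rho}\,\widehat u(\xi)=\sum_{\nu<\mu}Y_\nu(\omega)\rho^\nu+O(\rho^\mu)\quad\text{as }\xi\to0 .
\end{equation}
The $Y_\nu$ are unique, and we define $\Pi_\nu u:=\cF^{-1}(Y_\nu\rho^\nu e^{-\rho})\in E_\nu$. The flow preserves admissibility, with $\Pi_\nu S(t)=e^{-\nu t}\Pi_\nu$.

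A complex measure $u$ is called \emph{rapidly decaying} if $\int\jp x^m\,d|u|<\infty$ for all $m$. By Taylor's formula such measures are admissible, and
\begin{equation}\label{moments}
\Pi_\nu u=\sum_{k+\frac{|\alpha|}{2s}=\nu}\frac{(-1)^{|\alpha|}M_\alpha(u)}{\alpha!\,k!}\,\p^\alpha(-\Delta)^{sk}G,\qquad M_\alpha(u):=\int x^\alpha\,du .
\end{equation}

\begin{thm}\label{thm1}
Let $s\in(0,1)$ and $n\geq1$.
\begin{enumerate}
\item[(i)] The space $\bH$ is a self-adjoint realization of $L_s$ with compact resolvent. The spectrum is $\Sigma$ and the eigenspaces are the $E_\nu$. An orthonormal basis of eigenfunctions is
\begin{equation}\label{basis}
e_{\nu,Y}(x)=\frac{(2\pi)^{-\frac n2}\,i^\ell\,Y(x/|x|)}{\sqrt{\Gamma(\nu+1)\Gamma(\nu+\frac n2)}}\;|x|^{1-\frac n2}\int_0^\infty J_{\ell+\frac n2-1}(|x|r)\,r^{2s\nu+\frac n2}e^{-r^{2s}}\,dr,
\end{equation}
where $\nu\in\Sigma$, $\ell\in I_\nu$, and $Y$ runs over an orthonormal basis of $\cP_\ell$. The space $\mathds L^2_\dag$ is the closed span of the $e_{\nu,Y}$ with $\nu\in\bN$ and $\ell=0$, and on it the two norms are proportional.
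\item[(ii)] For admissible $u$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ belongs to some self-adjoint realization of $L_s$;
\item[(b)] $\sum_\nu\Pi_\nu u$ converges to $u$ in $\cS'$;
\item[(c)] $u\in\bH^{-\infty}$.
\end{enumerate}
\item[(iii)] If these conditions hold, then $S(t)u\in\bH$ for every $t>0$, and the expansion converges absolutely in relative error:
\begin{equation}\label{expansion}
S(t)u=\sum_{\nu\in\Sigma}e^{-\nu t}\,\Pi_\nu u,\qquad \sum_{\nu\in\Sigma}e^{-\nu t}\,\Big\|\frac{\Pi_\nu u}G\Big\|_{L^\infty}<\infty .
\end{equation}
\end{enumerate}
\end{thm}

Part (i) contains \cite[Theorem 1.1]{CFG}, and it adds eigenvalues even among radial functions. For instance, $\Delta G$ has eigenvalue $1/s$. Parts (ii) and (iii) say that $\bH$ is essentially maximal: an admissible datum from any other self-adjoint realization enters $\bH$ immediately.

The exact analogue of the classical theory would be a self-adjoint realization containing $C_c^\infty(\R^n)$. Our second theorem shows that there is none, and measures the failure. For admissible $u$ define the \emph{entrance time}
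\[
t_*(u):=\inf\{t\geq0:\ S(t)u\text{ belongs to some self-adjoint realization of }L_s\}\in[0,\infty].
\]
By Theorem \ref{thm1}, the expansion \eqref{expansion} holds in relative error for $t>t_*(u)$ and fails, even in $\cS'$, for $t<t_*(u)$.

\begin{thm}\label{thm2}
Let $s\in(0,1)$, $n\geq1$, and let $u$ be a rapidly decaying measure that is not a multiple of $\delta_0$.
\begin{enumerate}
\item[(i)] No self-adjoint realization of $L_s$ contains $u$.
\item[(ii)] If $\widehat u$ has no entire extension to $\bC^n$, then $t_*(u)=\infty$. If it has one, then
\begin{equation}\label{kappa}
e^{t_*(u)}=\kappa(u):=\limsup_{r\to\infty}\ \sup_{\phi\in\R,\ \omega\in\bS}\Big\{\cos(2s\phi)+r^{-2s}\log\big|\widehat u(re^{i\phi}\omega)\big|\Big\}.
\end{equation}
\item[(iii)] There are three regimes.
\begin{itemize}
\item If $s<\frac12$, then $t_*(u)=\infty$.
\item If $s=\frac12$, then $t_*(u)=\frac12\log(1+R^2)$, where $R=\sup\{|x|:x\in\supp u\}\in(0,\infty]$.
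\item If $s>\frac12$, put $s_*=\frac{2s}{2s-1}$ and consider the condition $\int e^{c|x|^{s_*}}d|u|<\infty$. If it holds for every $c>0$, then $t_*(u)=0$. If it holds for some $c>0$, then $t_*(u)<\infty$, and the converse of this is true when $u\geq0$.
\end{itemize}
\end{enumerate}
\end{thm}

Finitely many moments would not suffice in (i), since the elements of $E_\nu$ are $O(|x|^{-n-2s\nu})$. Also, $s_*>2$, so a Gaussian has infinite entrance time for every $s<1$.

\begin{remark}
By (i), no nonzero test function has finite $\mathds L^2_\dag$ norm. Hence the description of $\mathds L^2_\dag$ as a closure of test functions in \cite[Section 4.2]{CFG} cannot be taken literally. We always use the definition through $u^\dag$.
\end{remark}

To include ordinary data one must therefore give up self-adjointness. Discreteness of the spectrum and completeness of the eigenfunctions can be kept. Let $L^p(m)$ be the space with norm $\|u\|_{p,m}:=\|\jp x^mu\|_{L^p}$.

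\begin{thm}\label{thm3}
Let $s\in(0,1)$ and $n\geq1$. Let $\cB\neq\{0\}$ be a separable Banach space continuously embedded in $L^2(m)$ for all $m$, for example $L^2(\R^n,e^{|x|^2/4})$. There is a Hilbert space $\bK$, with continuous inclusions $\cB\subset\bK\subset L^1\cap L^2$, that has the following properties.
\begin{enumerate}
\item[(i)] $S(t)$ is a $C_0$-semigroup of contractions on $\bK$, compact for $t>0$, and $L_s$ has compact resolvent.
\item[(ii)] The spectrum is $\Sigma$. Each eigenvalue $\nu$ is semisimple, with eigenspace $E_\nu$ and spectral projection $\Pi_\nu$. The eigenfunctions span a dense subspace, but no sequence of them is a Schauder basis.
\item[(iii)] For every $\mu>0$ and $u\in\bK$, the remainder $r(t):=S(t)u-\sum_{\nu<\mu}e^{-\nu t}\Pi_\nu u$ satisfies
\[
\|r(t)\|_{\bK}+\|r(t)/G\|_{L^\infty}\leq C_\mu e^{-\mu t}\|u\|_{\bK},\qquad t\geq1 .
\]
\end{enumerate}
This spectrum is the smallest possible. Namely, let $X\supset C_c^\infty(\R^n)$ be a Banach space continuously embedded in $L^1$, on which $S(t)$ is a $C_0$-semigroup whose generator has compact resolvent. Then $\cE\subset X$, and so $\Sigma\subset\spec(L_s)$ in $X$.
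\end{thm}

Unlike the norm of $\bH$, the norm of $\bK$ is not explicit: it involves a sequence of weights that depends on $\cB$. The construction rests on the following description of the spectrum for data with finitely many moments.

\begin{thm}\label{thm4}
Let $1\leq p\leq\infty$ and $m\geq0$, and set
\[
d:=m-\frac n{p'},\qquad a:=\frac d{2s},\qquad X_{p,m}:=L^p(m)+\cE .
\]
Then $L^p(m)$ has finite codimension in $X_{p,m}$, which we equip with any norm extending $\|\cdot\|_{p,m}$. The space $X_{p,m}$ is invariant under $S(t)$, and
\begin{equation}\label{decay}
\Big\|S(t)u-\sum_{\nu<a}e^{-\nu t}\Pi_\nu u\Big\|_{X_{p,m}}\leq C(1+t)^\theta e^{-at}\|u\|_{X_{p,m}},\qquad t\geq0,
\end{equation}
where $\theta=1/p'$ if $d\in\bN$ and $\theta=0$ otherwise. If $p<\infty$, then $S(t)$ is strongly continuous and
\[
\spec(L_s)=\Sigma\cup\{\nu\in\bC:\re\nu\geq a\}.
\]
The eigenvalues $\nu<a$ are semisimple with eigenspace $E_\nu$, and every $\nu$ with $\re\nu>a$ is an eigenvalue.
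\end{thm}

Here $\Pi_\nu$ is defined for $\nu<a$ by the first terms of \eqref{admissible}, and on $L^p(m)$ it is given by \eqref{moments}. By duality we obtain the spectrum of the fractional Ornstein--Uhlenbeck operator $L_s^*=(-\Delta)^s+\frac1{2s}x\cdot\nabla$ with respect to its invariant measure.

\begin{cor}\label{cor:OU}
For $1\leq q<\infty$, the spectrum of $L_s^*$ in $L^q(\R^n,G\,dx)$ is $\{0,\frac1{2s}\}\cup\{\re\nu\geq\frac1q\}$.
\end{cor}

\medskip

We now discuss earlier work. In dimension one, the reduction of $L_s$ to $L_1$ by a power change of the Fourier variable goes back to Toenjes, Sokolov and Postnikov \cite{TSP1,TSP2}, who also observed that solutions may relax at rates outside the resulting spectrum. Janakiraman and Sebastian \cite{JS} found the set $\Sigma$ and the corresponding eigenfunctions for $n=1$ by formally expanding the propagator. They also suggested that $L_s$ is not similar to a Hermitian operator. Theorem \ref{thm3} makes their spectrum rigorous in every dimension, and Theorems \ref{thm1} and \ref{thm2} show in what sense the suggestion is correct.

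Convergence to $G$ is proved in \cite{GI,Tristani,MT,Vazquez}, among others. Expansions of any finite order are due to Ishige, Kawakami and Michihisa \cite{IKM}; see also \cite{IK}. For $p=1$, the space $X_{p,m}$, its invariance and the decay estimate behind \eqref{decay} are in \cite{IKM}, and our Lemma \ref{lem:kernel} follows their use of the Taylor remainder of the kernel. The form of the spectrum in Theorem \ref{thm4} is that found by Gallay and Wayne \cite{GW} for $s=1$ and $p=2$. Fractional versions in weighted $L^2$ spaces appear in work on fluid equations by Stefanov and Hadadifard \cite{SH} and by Huang, Li and Zhang \cite{HLZ}. We use Theorem \ref{thm4} mainly as a tool; the principal new results are Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

For Ornstein--Uhlenbeck operators in $L^q$ of the invariant measure, the Gaussian case is treated in \cite{MPP}. Sarkar \cite{Sarkar} determines the point spectrum for L\'evy noise with finite moments of all orders and a non-degenerate Gaussian part, and shows that the semigroup is not compact for stable noise. Corollary \ref{cor:OU} gives the whole spectrum in the isotropic stable case.

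\medskip

The paper is organized as follows. Section \ref{sec:motivation} explains the idea and is not used later. Section \ref{sec:background} collects standard tools. Theorem \ref{thm1} is proved in Section \ref{sec:functional} and Theorem \ref{thm2} in Section \ref{sec:entire}. Section \ref{sec:weighted} contains the proofs of Theorems \ref{thm4} and \ref{thm3}, and Section \ref{sec:adjoint} treats the adjoint. The Appendix lists some elementary estimates.

\medskip

Our conventions are the following.
\begin{itemize}
\item $\bN=\{0,1,2,\dots\}$, $\jp x=(1+|x|^2)^{1/2}$, and $\widehat u(\xi)=\cF u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$.
\item For $n=1$, $\bS=\{\pm1\}$ carries the counting measure, and $\cP_\ell=\{0\}$ for $\ell\geq2$.
\item Sums over $\nu$ run over $\Sigma$ in increasing order. We put $E_\nu=\{0\}$ for $\nu\notin\Sigma$.
\item $f\asymp g$ means $C^{-1}g\leq f\leq Cg$. Constants may depend on $n$ and $s$.
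\end{itemize}

\section{Motivation}\label{sec:motivation}

\subsection{The local case}
For $s=1$, the map $u\mapsto e^{|\xi|^2}\widehat u$ is, up to normalization, the Bargmann transform \cite{Bargmann}. It sends $L^2(\R^n,e^{|x|^2/4})$ to a space of entire functions and turns $S(t)$ into a dilation. The Hermite expansion becomes a Taylor series. The norm \eqref{norm} is modeled on this picture.

\subsection{The fractional setting}
For $s<1$ the flow still acts on $e^\rho\widehat u$ by dilation, and $Y(\omega)\rho^\lambda e^{-\rho}$ solves the eigenvalue equation for every $\lambda$ and $Y$. The equation alone therefore selects no spectrum. The data do: if $u$ decays rapidly, then $e^\rho\widehat u$ is formally a power series in $\rho$ times a power series in $\xi$, and this produces the exponents $\Sigma$.

In a self-adjoint realization one may take $t$ imaginary, which rotates $|\xi|$ in the complex plane. At $t=2\pi i$ the variable $\rho$ is back where it started, while $|\xi|$ has turned by the angle $\pi/s$. So $\widehat u$ must be entire of order at most $2s$ and tempered along rotated lines. For $s=1$ the rotated lines are the original ones. For $s<1$ these conditions force $\widehat u$ to be a polynomial.

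The case $n=1$, $s=\frac12$, $u=\delta_y$ can be seen directly. Here
\[
\varphi(\tau,x)=\frac1\pi\re\frac1{\tau-i(x-y)}=\frac1\pi\re\sum_{k=0}^\infty\frac{(1-iy)^k}{(1+\tau-ix)^{k+1}},
\]
and the geometric series converges for all $x$ exactly when $e^t=1+\tau>\sqrt{1+y^2}$. This is the threshold in Theorem \ref{thm2}.

\section{Tools from Fourier and complex analysis}\label{sec:background}

\begin{lemma}\label{lem:symbol}
Let $\gamma>-n$ and let $N>n+\gamma$ be an integer. Suppose that $g\in C^\infty(\R^n\setminus\{0\})$ satisfies $|\p^\beta g(\xi)|\leq C_0|\xi|^{\gamma-|\beta|}\jp\xi^{-N}$ for $|\beta|\leq N$. Then $|\cF^{-1}g(x)|\leq C(n,\gamma,N)\,C_0\jp x^{-n-\gamma}$.
\end{lemma}

\begin{proof}
The function $g$ is integrable, which settles the case $|x|\leq1$. Take a smooth dyadic partition of unity. Integrating by parts, the piece supported where $|\xi|\asymp2^j$ contributes at most $CC_02^{j(n+\gamma)}\min\{1,(2^j|x|)^{-N}\}$. The sum over $j\in\bZ$ is at most $CC_0|x|^{-n-\gamma}$.
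\end{proof}

Applying the lemma to $\xi^\alpha(e^{-|\xi|^{2s}}-e^{-|\xi|^2})$ and rescaling, we recover the known bounds
\begin{equation}\label{derG}
|\p^\alpha G(x)|\leq C_\alpha\jp x^{-n-2s-|\alpha|},\qquad |\p^\alpha G_\tau(x)|\leq C_\alpha\,\tau\,|x|^{-n-2s-|\alpha|}.
\end{equation}

By the Banach--Steinhaus theorem, for every bounded set $F\subset\cS'$ there are $C$ and $N$ such that
\begin{equation}\label{BS}
|\langle\widehat f,\psi\rangle|\leq C|\psi|_N\quad\text{for all }f\in F,\ \psi\in\cS,\qquad |\psi|_N:=\max_{|\beta|\leq N}\big\|\jp\xi^N\p^\beta\psi\big\|_{L^\infty}.
\end{equation}

We shall also use two classical theorems.

\smallskip
\noindent\emph{The Phragm\'en--Lindel\"of principle} \cite[\S5.6]{Titchmarsh}. Let $f$ be holomorphic near a closed sector of opening $\pi/\lambda$, with $|f(\zeta)|\leq C\exp(C|\zeta|^{\lambda'})$ in the sector for some $\lambda'<\lambda$. If $|f|\leq M$ on the two sides, then $|f|\leq M$ in the sector.

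\smallskip
\noindent\emph{Helgason's support theorem} \cite[Chapter I, Theorem 2.6]{Helgason}. Let $f$ be continuous on $\R^n$, with $|x|^kf$ bounded for every $k$. If $f$ has integral zero over every hyperplane at distance greater than $R$ from the origin, then $f(x)=0$ for $|x|>R$. (For $n=1$ this is trivial.)

\section{Functional analysis}\label{sec:functional}

\subsection{The spaces $\bH^b$}
By \eqref{stirling}, a family $Y_\nu\in\cY_\nu$ has finite norm \eqref{norm} for some $b$ if and only if
\begin{equation}\label{moderate}
\Gamma(\nu+1)\|Y_\nu\|_{L^2(\bS)}\leq C(1+\nu)^N\quad\text{for some }C,N.
\end{equation}

\begin{lemma}\label{lem:growth}
For each $b\in\R$ there are $C$ and $N$ such that every family with finite norm \eqref{norm} satisfies
\begin{equation}\label{growth}
\sum_\nu\|Y_\nu\|_{L^\infty(\bS)}\,\rho^\nu\leq C\|u\|_b(1+\rho)^Ne^\rho,\qquad\rho>0 .
\end{equation}
Consequently $\bH^b$ is a Hilbert space continuously embedded in $\cS'$, and its elements are admissible.
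\end{lemma}

\begin{proof}
By \eqref{bernstein} and \eqref{stirling}, $\|Y_\nu\|_{L^\infty}\leq C\|u\|_b(1+\nu)^{N-3}/\Gamma(\nu+1)$ for some $N\in\bN$. Now \eqref{growth} follows from \eqref{poisson} and \eqref{count}. So the series in \eqref{norm} defines a continuous function with $|\widehat u|\leq C\|u\|_b(1+\rho)^N$, and \eqref{admissible} holds with the same $Y_\nu$. In particular $u$ determines the $Y_\nu$, and $\bH^b$ is isometric to a weighted $\ell^2$ sum of the spaces $\cY_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Define $Au:=\sum\nu\,\Pi_\nu u$ on $D(A)=\bH^{b+1}$. This operator is self-adjoint in $\bH^b$. Its resolvent is compact, because $\Sigma$ has finitely many points in each bounded set and $\dim E_\nu<\infty$. By \eqref{fourier}, $L_s=\nu$ and $S(t)=e^{-\nu t}$ on $E_\nu$. Since the series converge in $\cS'$, every $\bH^b$ is a self-adjoint realization, and $e^{-tA}=S(t)$.

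The functions with Fourier transform $(\Gamma(\nu+1)\Gamma(\nu+\frac n2))^{-1/2}Y\rho^\nu e^{-\rho}$ form an orthonormal basis of $\bH$. Formula \eqref{basis} follows from the identity \cite[Chapter IV]{SW}
\[
\int_\bS e^{iy\cdot\omega}Y(\omega)\,d\omega=(2\pi)^{\frac n2}\,i^\ell\,|y|^{1-\frac n2}J_{\ell+\frac n2-1}(|y|)\,Y(y/|y|),\qquad Y\in\cP_\ell .
\]

Finally, if $\widehat u=e^{-\rho}\sum_kc_k\rho^k$, then $u^\dag$ is a constant multiple of $\sum_kc_k\,k!\,L_k^{(n/2-1)}(|x|^2/4)\,e^{-|x|^2/4}$. These Laguerre functions are a complete orthogonal system in the radial part of $L^2(\R^n,e^{|x|^2/4})$, and
\[
\int_0^\infty \big(L_k^{(n/2-1)}(y)\big)^2y^{\frac n2-1}e^{-y}\,dy=\frac{\Gamma(k+\frac n2)}{k!}.
\]
So the squared norm of $u$ in $\mathds L^2_\dag$ is a constant multiple of $\sum_kk!\,\Gamma(k+\frac n2)|c_k|^2$, as in \eqref{norm}.
\end{proof}

\subsection{The size of the eigenfunctions}

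\begin{lemma}\label{lem:relative}
There are $C$ and $N$ such that $\|e/G\|_{L^\infty}\leq C(1+\nu)^N\|e\|_0$ for all $\nu\in\Sigma$ and $e\in E_\nu$.
\end{lemma}

\begin{proof}
If $\nu<1$, then $e$ is a linear combination of $G$ and its first derivatives, and we use \eqref{derG}. Let $\nu\geq1$ and $\widehat e=Y\rho^\nu e^{-\rho}$. For $|\beta|\leq N_0:=n+2$,
\[
|\xi|^{|\beta|}\,|\p^\beta\widehat e\,|\leq C(1+\nu)^{N_0}\|Y\|_{C^{N_0}}(1+\rho)^{N_0}\rho^\nu e^{-\rho}.
\]
For fixed $N_1\in\bN$, \eqref{basic} gives $\rho^{\nu-1}(1+\rho)^{N_1}e^{-\rho}\leq C(1+\nu)^{N_1}\Gamma(\nu+1)$. By \eqref{bernstein}, the hypothesis of Lemma \ref{lem:symbol} thus holds with $\gamma=2s$ and $C_0=C(1+\nu)^N\Gamma(\nu+1)\|Y\|_{L^2}$ for some $N$. We conclude by \eqref{stirling} and $G\asymp\jp x^{-n-2s}$.
\end{proof}

\begin{lemma}\label{lem:series}
Suppose that $u=\sum_{i=1}^\infty u_i$ in $\cS'$, where $u_i\in E_{\nu_i}$ and each $\nu\in\Sigma$ occurs at most $\dim E_\nu$ times among the $\nu_i$. Then $u\in\bH^{-\infty}$.
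\end{lemma}

\begin{proof}
The terms $u_i$ are bounded in $\cS'$, so \eqref{BS} applies to them. Fix a nonzero $\chi\in C_c^\infty((0,1))$ with $\chi\geq0$. For a term $\widehat u_i=Y\rho^\nu e^{-\rho}$, take $\psi=\overline{Y(\omega)}\,\chi(\rho-\nu-1)$. By \eqref{bernstein}, $|\psi|_N\leq C(1+\nu)^{N_1}\|Y\|_{L^2}$, with $N_1$ independent of $i$. On the other hand, by \eqref{stirling},
\[
\langle\widehat u_i,\psi\rangle=\frac{\|Y\|_{L^2}^2}{2s}\int\rho^{\nu+\frac n{2s}-1}e^{-\rho}\chi(\rho-\nu-1)\,d\rho\geq c\,(1+\nu)^{-\frac32}\,\Gamma(\nu+1)\|Y\|^2_{L^2}.
\]
Hence $\|u_i\|_0$ grows at most polynomially in $\nu_i$. By \eqref{count}, $\sum_i\|u_i\|_b<\infty$ when $b$ is negative enough. The sum in $\bH^b$ is also the sum in $\cS'$.
\end{proof}

\subsection{Arbitrary self-adjoint realizations}
The following proposition is the main step. Its second half uses classical arguments from the theory of Dirichlet series.

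\begin{prop}\label{prop:universal}
If an admissible $u$ belongs to a self-adjoint realization $(H,A)$, then $u\in\bH^{-\infty}$.
\end{prop}

\begin{proof}
\emph{Step 1. Imaginary time gives an entire function.} Fix $Y\in C^\infty(\bS)$. For $f\in\cS'$ define $Tf\in\cD'(\R)$ by
\[
\langle Tf,\phi\rangle:=\big\langle\widehat f,\ 2s\,|\xi|^{-n}e^{\rho}\,\phi(\log\rho)\,\overline{Y(\omega)}\big\rangle .
\]
If $\widehat f$ is continuous, then $Tf(y)=\int_\bS e^\rho\widehat f(\rho^{1/(2s)}\omega)\overline{Y(\omega)}\,d\omega$ with $\rho=e^y$. Since $e^\rho(\rho+\rho\p_\rho)\widehat f=\rho\p_\rho(e^\rho\widehat f)$, we have $TAf=\p_yTf$ for $f\in D(A)$.

Define a distribution $W$ in the variable $z=y+i\vartheta\in\bC$ by
\[
\langle W,\Phi\rangle:=\int_\R\big\langle Te^{i\vartheta A}u,\Phi(\cdot,\vartheta)\big\rangle\,d\vartheta .
\]
This makes sense for every $u\in H$ and depends continuously on $u$, because \eqref{BS} holds on the unit ball of $H$. We have $\p_\vartheta W=i\,\p_yW$, first for $u\in D(A)$ and then, by density, for all $u\in H$. These are the Cauchy--Riemann equations, so $W$ is an entire function. Since $\vartheta\mapsto Te^{i\vartheta A}u$ is continuous, $W=Tu$ on the real axis.

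\emph{Step 2. Growth.} Let $z_0=y_0+i\vartheta_0$ and $\delta=\min\{1,e^{-y_0}\}$. Fix a smooth radial function $\eta$ of integral one, supported in the unit disc. By the mean value property, $W(z_0)=\langle W,\Phi\rangle$ with $\Phi(z)=\delta^{-2}\eta((z-z_0)/\delta)$. On the support of $\Phi$ we have $\rho=e^y\leq e^{y_0}+e$. The power $|\xi|^{-n}$, the weight $\jp\xi^N$, the factor $\delta^{-2}$ and each derivative in $\xi$ cost at most a fixed power of $e^{|y_0|}$. Since $e^{i\vartheta A}$ is unitary, \eqref{BS} gives
\begin{equation}\label{Wbound}
|W(y+i\vartheta)|\leq C\|Y\|_{C^N}\,e^{N_1|y|}\exp(e^y)\qquad\text{for all }y,\vartheta\in\R,
\end{equation}
where $C$, $N$ and $N_1$ do not depend on $Y$.

\emph{Step 3. The coefficients.} Let $Y_\nu$ be as in \eqref{admissible}, and put $c_\nu:=\int_\bS Y_\nu\overline Y$. For $\mu>0$ consider
\[
W_\mu(z):=e^{-\mu z}\Big(W(z)-\sum_{\nu<\mu}c_\nu e^{\nu z}\Big).
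\]
By \eqref{Wbound}, this function has exponential type in $\{\re z\leq0\}$ and is bounded on the imaginary axis. By \eqref{admissible}, it is bounded on the negative real axis. The Phragm\'en--Lindel\"of principle in the two quadrants shows that $W_\mu$ is bounded in $\{\re z\leq0\}$.

Fix $\nu\in\Sigma$, let $\mu$ be the next element of $\Sigma$, and set
\[
m_\Theta(y):=\frac1{2\Theta}\int_{-\Theta}^{\Theta}W(y+i\vartheta)\,e^{-\nu(y+i\vartheta)}\,d\vartheta .
\]
The bound on $W_\mu$ gives $\limsup_{\Theta\to\infty}|m_\Theta(y')-c_\nu|\leq Ce^{(\mu-\nu)y'}$ for $y'\leq0$. Since $W$ is bounded in vertical strips, Cauchy's theorem gives $m_\Theta(y)-m_\Theta(y')\to0$ as $\Theta\to\infty$. Letting $y'\to-\infty$, we find that $m_\Theta(y)\to c_\nu$ for every $y\in\R$. Choose $y=\log(1+\nu)$ and $Y=Y_\nu$. Then \eqref{Wbound} yields
\[
\|Y_\nu\|^2_{L^2}\leq C\|Y_\nu\|_{C^N}(1+\nu)^{N_1-\nu}e^{\nu}.
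\]
By \eqref{bernstein} and \eqref{stirling}, this implies \eqref{moderate}. Hence $\tilde u:=\sum\Pi_\nu u$ is an element of $\bH^{-\infty}$.

\emph{Step 4. Identification.} Return to an arbitrary $Y$, and let $D(z):=W(z)-\sum_\nu c_\nu e^{\nu z}$. The series converges absolutely by \eqref{growth}. By Step 3, $e^{-\mu z}D(z)$ is bounded in $\{\re z\leq0\}$ for every $\mu$. On the imaginary axis it is bounded by $M:=\sup_\vartheta|D(i\vartheta)|$, which does not depend on $\mu$. By Phragm\'en--Lindel\"of, $|D(z)|\leq Me^{\mu\re z}$ in the half-plane, and letting $\mu\to\infty$ gives $D\equiv0$. Thus $Tu=T\tilde u$ for every $Y$. Both Fourier transforms are continuous, so $u=\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii) and (iii)]
Each $\bH^b$ is a self-adjoint realization in which $\sum\Pi_\nu u$ converges to $u$. So (c) implies (a) and (b). Conversely, (a) implies (c) by Proposition \ref{prop:universal}, and (b) implies (c) by Lemma \ref{lem:series}. If (c) holds, then $\|\Pi_\nu u\|_0$ grows at most polynomially, and (iii) follows from Lemma \ref{lem:relative} and \eqref{count}.
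\end{proof}

\section{The entrance time via entire functions}\label{sec:entire}

In this section $u$ is a rapidly decaying measure, with coefficients $Y_\nu$ in \eqref{admissible}. Thus $\widehat u$ is smooth and bounded. We denote by $P_j$ the homogeneous term of degree $j$ in its Taylor series at the origin. By Theorem \ref{thm1}, $t_*(u)=\inf\{t\geq0:S(t)u\in\bH^{-\infty}\}$.

\subsection{The growth of $\widehat u$}

\begin{lemma}\label{lem:necessary}
If $S(t)u\in\bH^{-\infty}$ for some $t\geq0$, then $\widehat u$ extends to an entire function on $\bC^n$, and
\begin{equation}\label{indicator}
|\widehat u(re^{i\phi}\omega)|\leq C(1+r)^N\exp\big((e^t-\cos2s\phi)\,r^{2s}\big)\qquad\text{for all }r>0,\ \phi\in\R,\ \omega\in\bS .
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $S(t)u$ are $e^{-\nu t}Y_\nu$. Put $V(z,\omega):=\sum_\nu Y_\nu(\omega)e^{\nu z}$. By \eqref{fourier} and \eqref{growth},
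\[
e^\rho\,\widehat u(\xi)=V(\log\rho,\omega),\qquad\sum_\nu\|Y_\nu\|_{L^\infty}\rho^\nu\leq C(1+\rho)^N\exp(e^t\rho).
\]
Multiply $V$ by the series $\exp(-e^z)=\sum_k(-1)^ke^{kz}/k!$. Since $\Sigma+\bN\subset\Sigma$, we obtain
\[
\exp(-e^z)V(z,\omega)=\sum_\nu F_\nu(\omega)e^{\nu z},\qquad\text{with }\sum_\nu\|F_\nu\|_{L^\infty}\rho^\nu<\infty\text{ for all }\rho .
\]
For $z=\log\rho$ the left side is $\widehat u(\xi)$, which is smooth at $0$. Asymptotic expansions in powers of $\rho$ are unique, so $F_{j/(2s)}=P_j|_\bS$ and all other $F_\nu$ vanish. By \eqref{polar}, $\widehat u=\sum_jP_j$ is entire on $\bC^n$. Taking $z=2s(\log r+i\phi)$, we get
\begin{equation}\label{Vformula}
V\big(2s(\log r+i\phi),\omega\big)=\exp\big(r^{2s}e^{2is\phi}\big)\,\widehat u(re^{i\phi}\omega),\qquad\phi\in\R,
\end{equation}
and \eqref{indicator} follows.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $\widehat u$ is entire, $t\geq0$ and $\kappa(u)<e^t$, then $S(t)u\in\bH$.
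\end{lemma}

\begin{proof}
Define $V$ by \eqref{Vformula}. Multiplying the two Taylor series gives $V(z,\omega)=\sum_\nu Y_\nu(\omega)e^{\nu z}$, with absolute convergence for all $z$. Choose $\kappa'>0$ with $\kappa(u)<\kappa'<e^t$. Then $|V(\log\rho+i\vartheta,\omega)|\leq Ce^{\kappa'\rho}$ for all $\rho$, $\vartheta$ and $\omega$. Taking the mean value in $\vartheta$ against $e^{-i\nu\vartheta}$ gives $\|Y_\nu\|_{L^\infty}\leq C\rho^{-\nu}e^{\kappa'\rho}$. With $\rho=(1+\nu)/\kappa'$ and \eqref{stirling}, this becomes
\[
\Gamma(\nu+1)\,\|e^{-\nu t}Y_\nu\|_{L^\infty}\leq C(1+\nu)^{\frac12}(\kappa'e^{-t})^\nu .
\]
The right side decays exponentially. Since $\widehat{S(t)u}=e^{-\rho}V(\log\rho-t,\omega)$, we conclude that $S(t)u\in\bH$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
Suppose that $S(t)u\in\bH^{-\infty}$ for some $t\geq0$.
\begin{enumerate}
\item[(a)] If $s<\frac12$, or if $s>\frac12$ and $t=0$, then $u$ is a multiple of $\delta_0$.
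\item[(b)] If $s=\frac12$, then $u$ is supported in $\{|x|\leq\sqrt{e^{2t}-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\omega\in\bS$ and let $f(\zeta):=\widehat u(\zeta\omega)$. This entire function is bounded on $\R$, and $|f(\zeta)|\leq C\exp(C|\zeta|^{2s})$ by \eqref{indicator}. For (a) it suffices to show that $f$ is constant.

If $s<\frac12$, then Phragm\'en--Lindel\"of in the upper and lower half-planes shows that $f$ is bounded, hence constant.

Let $s>\frac12$ and $t=0$. By \eqref{indicator} for $\omega$ and $-\omega$, $f$ has polynomial growth on each ray whose argument lies in the group $\frac\pi s\bZ+\pi\bZ$. Since $1<\frac1s<2$, this group has an element in $(0,\frac\pi2]$. So finitely many of these rays cut the plane into sectors of opening at most $\frac\pi2<\frac\pi{2s}$. In such a sector, with bisector $e^{i\phi_0}$, apply Phragm\'en--Lindel\"of to $f(\zeta)(1+e^{-i\phi_0}\zeta)^{-N}$. It follows that $f$ has polynomial growth in $\bC$, so it is a polynomial. Being bounded on $\R$, it is constant.

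Now let $s=\frac12$ and $R'>\sqrt{e^{2t}-1}$. For $\phi=\arctan R'\in(0,\frac\pi2)$ we have $\cos\phi+R'\sin\phi=\sqrt{1+R'^2}>e^t$. By \eqref{indicator}, the function $f(\zeta)e^{iR'\zeta}$ is bounded on the rays of argument $0$, $\phi$ and $\pi$. It has exponential type, and both sectors between these rays have opening less than $\pi$. Hence it is bounded in the upper half-plane. The same argument for $-\omega$ gives $|f(\zeta)|\leq Ce^{R'|\im\zeta|}$ in all of $\bC$.

By the Paley--Wiener--Schwartz theorem, the image of $u$ under $x\mapsto x\cdot\omega$ is supported in $[-R',R']$. This holds for every $\omega$. If $\eta_\delta$ is a mollifier supported in $\{|x|\leq\delta\}$, then $u*\eta_\delta$ satisfies the hypotheses of Helgason's theorem with radius $R'+\delta$. Letting $\delta\to0$ and $R'\to\sqrt{e^{2t}-1}$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) is Lemma \ref{lem:rigid} with $t=0$, combined with Theorem \ref{thm1}(ii).

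By Lemma \ref{lem:necessary}, $t_*(u)=\infty$ unless $\widehat u$ is entire. If it is entire, Lemmas \ref{lem:necessary} and \ref{lem:sufficient} give $e^{t_*(u)}=\max\{1,\kappa(u)\}$. If $\kappa(u)<1$, then Lemma \ref{lem:sufficient} would give $u\in\bH$, contrary to (i). This proves (ii).

We turn to (iii). The case $s<\frac12$ is Lemma \ref{lem:rigid}(a). For $s=\frac12$, Lemma \ref{lem:rigid}(b) gives $e^{t_*(u)}\geq\sqrt{1+R^2}$. If $R<\infty$, then $|\widehat u(re^{i\phi}\omega)|\leq Ce^{Rr|\sin\phi|}$, so $\kappa(u)\leq\sqrt{1+R^2}$.

Let $s>\frac12$ and $\int e^{c|x|^{s_*}}d|u|<\infty$. Put $\sigma_c:=\max_{y\geq0}(y-cy^{s_*})$. By scaling, $r|x|-c|x|^{s_*}\leq\sigma_cr^{2s}$. Hence $\widehat u$ is entire and $\kappa(u)\leq1+\sigma_c$. This proves both sufficient conditions, since $\sigma_c\to0$ as $c\to\infty$.

Conversely, let $u\geq0$ and $t_*(u)<\infty$. By monotone convergence and \eqref{indicator},
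\[
\int\cosh(r\,\omega\cdot x)\,du=\sum_jP_{2j}(ir\omega)=\tfrac12\big(\widehat u(ir\omega)+\widehat u(-ir\omega)\big)\leq C\exp(Cr^{2s}).
\]
So $u\{|\omega\cdot x|>y\}\leq2C\exp(Cr^{2s}-ry)$. Taking $r$ to be a small multiple of $y^{1/(2s-1)}$, we bound this by $2C\exp(-c'y^{s_*})$ for some $c'>0$. Applying this to the coordinate directions gives $\int e^{c|x|^{s_*}}du<\infty$ for small $c$.
\end{proof}

\section{The eigenvalue problem in spaces containing the test functions}\label{sec:weighted}

\subsection{Functions with vanishing moments}
Fix $p,m,d,a,\theta$ as in Theorem \ref{thm4}, and let $J$ be the least element of $\bN$ with $J\geq d$. By H\"older's inequality, $L^p(m)\subset L^1(d')$ for every $d'<d$. So
\[
Z:=\{u\in L^p(m):M_\alpha(u)=0\text{ for all }|\alpha|<d\}
\]
is closed and of finite codimension in $L^p(m)$. If $d\leq0$, then $Z=L^p(m)$. If $d>0$, Taylor's formula shows that for $u\in L^p(m)$,
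\begin{equation}\label{Zchar}
u\in Z\quad\Longleftrightarrow\quad\widehat u(\xi)=O(|\xi|^{d'})\text{ as }\xi\to0,\text{ for every }d'<d .
\end{equation}
We write
\[
S(t)u=G_\tau*u_\eps,\qquad\text{where now}\quad\tau=1-e^{-t},\quad\eps=e^{-\frac t{2s}},\quad u_\eps=\eps^{-n}u(\cdot/\eps).
\]

\begin{lemma}\label{lem:kernel}
Suppose that $K\in C^J(\R^n)$ and $|\p^\alpha K(x)|\leq\jp x^{-n-2s-|\alpha|}$ for $|\alpha|\leq J$. Then
\[
\|K*u_\eps\|_{p,m}\leq C\eps^d(1+|\log\eps|)^\theta\|u\|_{p,m}\qquad\text{for all }u\in Z,\ 0<\eps\leq1 .
\]
\end{lemma}

\begin{proof}
Assume $\|u\|_{p,m}=1$, so that $\||y|^mu_\eps\|_{L^p}\leq\eps^d$. Since the moments vanish,
\[
K*u_\eps(x)=\int\Big[K(x-y)-\sum_{|\alpha|<J}\frac{(-y)^\alpha}{\alpha!}\p^\alpha K(x)\Big]u_\eps(y)\,dy .
\]
For $|y|\leq\jp x/2$, the bracket is at most $C|y|^J\jp x^{-n-2s-J}$. By H\"older's inequality,
\[
\int_{|y|\leq\jp x/2}|y|^J|u_\eps|\,dy\leq\eps^J\big\|\jp y^{J-m}\big\|_{L^{p'}(|y|\leq\jp x/\eps)}\leq C\eps^d\jp x^{J-d}\Big(1+\log\frac{\jp x}\eps\Big)^\theta .
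\]
For $|y|>\jp x/2$ and $|\alpha|<J$, we have $|\alpha|<d$, and H\"older's inequality gives
\[
\int_{|y|>\jp x/2}|y|^{|\alpha|}|u_\eps|\,dy\leq C\eps^d\jp x^{|\alpha|-d}.
\]
In this region we also have $\jp x^m\leq2^m|y|^m$. Since $m-n-d=-n/p$, we arrive at
\[
\jp x^m|K*u_\eps(x)|\leq C\eps^d\jp x^{-\frac np-2s}\Big(1+\log\frac{\jp x}\eps\Big)^\theta+2^m\big(|K|*(|y|^m|u_\eps|)\big)(x).
\]
Take $L^p$ norms, using Young's inequality for the last term.
\end{proof}

\begin{lemma}\label{lem:Z}
The space $Z$ is invariant under $S(t)$. There is $C$ such that, for $u\in Z$ and $t\geq0$,
\[
\|S(t)u\|_{p,m}\leq e^{Ct}\|u\|_{p,m}\qquad\text{and}\qquad\|S(t)u\|_{p,m}\leq C(1+t)^\theta e^{-at}\|u\|_{p,m}.
\]
If $p<\infty$, the semigroup is strongly continuous on $Z$.
\end{lemma}

\begin{proof}
For $t\geq1$, apply Lemma \ref{lem:kernel} to a fixed multiple of $G_\tau$, using \eqref{derG}.

For $t\leq1$, take a smooth radial cutoff $0\leq\chi\leq1$ equal to $1$ on $\{|x|\leq1\}$ and to $0$ on $\{|x|\geq2\}$. By \eqref{derG} and Lemma \ref{lem:kernel},
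\[
\|((1-\chi)G_\tau)*u_\eps\|_{p,m}\leq C\tau\|u\|_{p,m}.
\]
The kernel $k:=\chi G_\tau\geq0$ is even, with $1-C\tau\leq\int k\leq1$ and $\int|y|^2k\leq C\tau$. For $w=\jp x^{\pm m}$, Taylor's formula therefore gives $k*w\leq(1+C\tau)w$. By Schur's test, convolution with $k$ has norm at most $1+C\tau$ on $L^p(m)$. Also $\|u_\eps\|_{p,m}\leq\eps^{-n/p'}\|u\|_{p,m}$. Together these give $\|S(t)u\|_{p,m}\leq e^{Ct}\|u\|_{p,m}$ for $t\leq1$.

Invariance now follows from \eqref{Zchar} and \eqref{fourier}, and the two estimates follow for all $t\geq0$. If $p<\infty$, then $u_\eps\to u$ in $L^p(m)$ as $t\to0$, and $k$ is an approximate identity supported in a fixed ball. This gives strong continuity.
\end{proof}

\subsection{The spectrum in $X_{p,m}$}
Let $\cE_{<a}$ and $\cE_{\leq a}$ be the sums of the $E_\nu$ with $\nu<a$ and $\nu\leq a$. Let $\cS_+$ be the space of restrictions of Schwartz functions on $\R$ to $[0,\infty)$. For a polynomial $P$ and $\psi\in\cS_+$, put
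\[
T_P\psi:=\cF^{-1}\big(P(\xi)\,\psi(\rho)\big).
\]

\begin{lemma}\label{lem:split}
We have $E_\nu\subset Z$ for $\nu>a$. Moreover,
\begin{equation}\label{split}
X_{p,m}=\cE_{<a}\oplus E'\oplus Z,
\end{equation}
where $E'$ is a complement of $Z\cap E_a$ in $E_a$. Each map $T_P:\cS_+\to X_{p,m}$ is continuous.
\end{lemma}

\begin{proof}
Note that $\jp x^{-n-\gamma}\in L^p(m)$ for $\gamma>d$. By Lemma \ref{lem:symbol} and \eqref{Zchar}, $\cF^{-1}g\in Z$ whenever $g$ satisfies the hypothesis of Lemma \ref{lem:symbol} with some $\gamma>d$. This proves the first claim.

Let $P$ be homogeneous of degree $j$, and let $k_0\in\bN$ be minimal with $\gamma:=j+2sk_0>d$. Write
\[
\psi(\rho)=e^{-\rho}\sum_{k<k_0}c_k\rho^k+\rho^{k_0}\tilde\psi(\rho),
\]
where the $c_k$ are the Taylor coefficients of $e^\rho\psi$ at $0$. The numbers $c_k$ and the function $\tilde\psi\in\cS_+$ depend continuously on $\psi$. The map $T_P$ sends the finite sum into $\cE_{\leq a}$. By Lemma \ref{lem:symbol}, it sends the last term into $Z$, with norm bounded by a seminorm of $\tilde\psi$. So $T_P$ maps $\cS_+$ continuously into $\cE_{\leq a}+Z$.

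If $\psi$ has compact support and equals $1$ near $0$, then $T_P\psi$ is a Schwartz function. By choosing $P$ we can prescribe any finite number of its moments. Hence $L^p(m)\subset\cE_{\leq a}+Z$, and so $X_{p,m}=\cE_{\leq a}+Z$.

The sum \eqref{split} is direct. Indeed, if $d>0$, the elements of $E'\oplus Z$ have the decay in \eqref{Zchar}, while nonzero elements of $\cE_{<a}$ do not. If $d\leq0$, then $\cE_{<a}=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The three summands in \eqref{split} are closed and invariant, and the first two have finite dimension. By \eqref{Zchar}, the projection onto $\cE_{<a}$ is $\sum_{\nu<a}\Pi_\nu$. We have $S(t)=e^{-\nu t}$ on $E_\nu$, so \eqref{decay} and strong continuity follow from Lemma \ref{lem:Z}.

For $p<\infty$, \eqref{decay} shows that the spectrum of $L_s$ on $E'\oplus Z$ lies in $\{\re\nu\geq a\}$. On $\cE_{<a}$ the operator is diagonal.

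Finally, let $\re\nu>a$ and $1\leq p\leq\infty$. Then $2s\re\nu>d\geq-n$, so by Lemma \ref{lem:symbol},
\begin{equation}\label{continuum}
f_\nu:=\cF^{-1}(\rho^\nu e^{-\rho})\in Z,\qquad S(t)f_\nu=e^{-\nu t}f_\nu .
\end{equation}
Since the spectrum is closed, the proof is complete.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:dense}
The space $\cE$ is dense in $X_{2,m}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a continuous linear functional on $X_{2,m}$ that vanishes on $\cE$, and let $P$ be a polynomial. By Lemma \ref{lem:split}, $\Lambda\circ T_P$ is a tempered distribution on $\R$ supported in $[0,\infty)$. Its Laplace transform $\lambda\mapsto\Lambda(T_Pe^{-\lambda\rho})$ is holomorphic for $\re\lambda>0$. All its derivatives vanish at $\lambda=1$, because $T_P(\rho^ke^{-\rho})\in\cE$. Hence $\Lambda\circ T_P=0$.

Let $g\in C_c^\infty(\R^n\setminus\{0\})$. Choose $\psi\in C_c^\infty((0,\infty))$ with $\psi(\rho)=1$ on $\supp g$. Choose polynomials $P_i$ converging to $g$, with all derivatives, uniformly on the support of $\psi(\rho)$. Then $T_{P_i}\psi\to\cF^{-1}g$ in $\cS$, so $\Lambda(\cF^{-1}g)=0$.

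On $L^2(m)$, the functional $\Lambda$ is integration against a function $h\in L^2(-m)$. We have just shown that $\widehat h$ is supported at the origin. So $h$ is a polynomial, and its degree is less than $m-\frac n2=d$. Thus $\Lambda$ vanishes on $Z$, and $\Lambda=0$ by \eqref{split}.
\end{proof}

\subsection{A Hilbert space with compact resolvent}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $p=2$ and a sequence $0<a_1<a_2<\dots\to\infty$ outside $\Sigma$. Let $m_N:=\frac n2+2sa_N$, and write $X_N=\cE_{<a_N}\oplus Z_N$ for the corresponding spaces \eqref{split}. Here $\theta=0$. The inclusions $X_{N+1}\subset X_N\subset L^1\cap L^2$ are continuous. So $X_\infty:=\bigcap_NX_N$ is a Fr\'echet space, and it contains $\cB$ continuously. By Lemma \ref{lem:dense}, $\cE$ is dense in $X_\infty$.

\emph{Step 1. Adapted norms.} We use a standard Lyapunov renorming. For $z\in Z_N$ let $h(t):=e^{a_Nt}\|S(t)z\|^2_{2,m_N}$. By Lemma \ref{lem:Z}, $h(t)\leq Ce^{-a_Nt}h(0)$, and $e^{-ct}h(t)$ is non-increasing for some $c=c_N>0$ independent of $z$. So
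\[
[z]_N^2:=h(0)+c\int_0^\infty h(t')\,dt'
\]
defines an equivalent Hilbert norm on $Z_N$. The monotonicity gives $h(0)\geq e^{-ct}h(t)$ and $c\int_0^th\geq(1-e^{-ct})h(t)$. Therefore
\[
e^{a_Nt}[S(t)z]_N^2=h(t)+c\int_t^\infty h\leq[z]_N^2 .
\]

List the Hilbertian seminorms
\[
u\mapsto\|\Pi_\nu u\|_{L^2}\quad(\nu\in\Sigma),\qquad u\mapsto\Big[u-\sum_{\nu<a_N}\Pi_\nu u\Big]_N\quad(N\geq1)
\]
in a single sequence $q_1,q_2,\dots$. They define the topology of $X_\infty$, and
\begin{equation}\label{contract}
q_i(S(t)u)\leq e^{-\lambda_it}q_i(u),\qquad\text{with }0\leq\lambda_i\to\infty .
\end{equation}
For each $e\in\cE$, only finitely many $q_i(e)$ are nonzero.

\emph{Step 2. The space.} Let $(f_j)$ be dense in the unit ball of $\cB$. Choose $e_{j,k}\in\cE$ with $e_{j,k}\to f_j$ in $X_\infty$ as $k\to\infty$. Define
\[
C_i:=1+\sup_{\|f\|_\cB\leq1}q_i(f)+\max_{j\leq i}\,\sup_kq_i(e_{j,k})<\infty,\qquad\|u\|_\bK^2:=\sum_{i\geq1}2^{-i}C_i^{-2}q_i(u)^2 .
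\]
By Fatou's lemma, the elements of $X_\infty$ with finite norm form a Hilbert space. Let $\bK$ be the closure of $\cE$ in this space.

We have $\|f\|_\bK\leq\|f\|_\cB$ for $f\in\cB$. Since $q_i(e_{j,k}-f_j)\leq C_i$ for $i\geq j$, dominated convergence gives $\|e_{j,k}-f_j\|_\bK\to0$ as $k\to\infty$. Hence $\cB\subset\bK$. By \eqref{contract}, $S(t)$ is a contraction. It preserves $\cE$ and is strongly continuous there, so it is a $C_0$-semigroup on $\bK$.

\emph{Step 3. Compactness.} Fix $t>0$. The operator $S(t)$ maps bounded subsets of $Z_{N+1}$ to bounded subsets of $L^2(m_{N+1})\cap H^1(\R^n)$. By Rellich's theorem these are precompact in $L^2(m_N)$. So $S(t):X_{N+1}\to X_N$ is compact.

Let $(u_k)$ be bounded in $\bK$. By a diagonal argument, a subsequence of $(S(t)u_k)$ is Cauchy for every $q_i$. By \eqref{contract},
\[
\sum_{i>I}2^{-i}C_i^{-2}q_i(S(t)u_k)^2\leq\sup_{i>I}e^{-2\lambda_it}\,\|u_k\|_\bK^2,
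\]
which tends to zero as $I\to\infty$, uniformly in $k$. So the subsequence is Cauchy in $\bK$, and $S(t)$ is compact.

For a semigroup that is compact for $t>0$, the generator has compact resolvent and the growth bound equals the spectral bound \cite[Chapters II and IV]{EN}. In particular, (i) holds.

\emph{Step 4. Spectrum and asymptotics.} On $\cE$, the Riesz projection of $L_s$ at a point $\lambda$ equals $\Pi_\lambda$ if $\lambda\in\Sigma$ and vanishes otherwise. By density the same holds on $\bK$. So the spectrum is $\Sigma$, and each eigenvalue $\nu$ is semisimple with eigenspace $E_\nu$.

If a sequence of eigenfunctions were a Schauder basis, Lemma \ref{lem:series} would give $\cB\subset\bK\subset\bH^{-\infty}$. This contradicts Theorem \ref{thm2}(i), since the elements of $\cB$ are rapidly decaying functions. This proves (ii).

On the kernel of $\sum_{\nu\leq\mu}\Pi_\nu$, the semigroup is compact and its growth bound is less than $-\mu$. Hence $\|r(t)\|_\bK\leq C_\mu e^{-\mu t}\|u\|_\bK$ for $t\geq0$. For $\tau=1-e^{-1}$ we have $G_\tau(x-y)\leq CG(x)\jp y^{n+2s}$, so $\|S(1)z/G\|_{L^\infty}\leq C\|z\|_{1,n+2s}$. Since $Z_N\subset L^1(n+2s)$ for large $N$, Lemma \ref{lem:relative} now gives $\|S(1)v/G\|_{L^\infty}\leq C\|v\|_\bK$ for all $v\in\bK$. Taking $v=r(t-1)$ proves (iii).

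\emph{Step 5. Minimality.} Let $X$ be as in the statement, and construct $\bK$ with $\cB=L^2(\R^n,e^{|x|^2/4})$. Let $u\in C_c^\infty(\R^n)$. For $\re\lambda$ negative enough,
\[
(L_s-\lambda)^{-1}u=\int_0^\infty e^{\lambda t}S(t)u\,dt
\]
both in $X$ and in $\bK$. The two resolvents applied to $u$ are meromorphic on $\bC$ with values in $L^1$, so they coincide. Comparing residues at $\nu\in\Sigma$ gives $\Pi_\nu u\in X$. Any finite number of moments of $u$ can be prescribed, and in \eqref{moments} the index $k$ is determined by $\alpha$. So $\Pi_\nu$ maps $C_c^\infty(\R^n)$ onto $E_\nu$. Hence $E_\nu\subset X$, and $\nu$ is an eigenvalue in $X$.
\end{proof}

\section{The spectrum of the adjoint problem}\label{sec:adjoint}

With $\tau$ and $\eps$ as in Section \ref{sec:weighted}, the Ornstein--Uhlenbeck semigroup is
\[
S^*(t)w(x)=\int w(\eps x+y)\,G_\tau(y)\,dy .
\]
It satisfies $\int u\,S^*(t)w\,dx=\int w\,S(t)u\,dx$. Since $S(t)G=G$, it is a $C_0$-semigroup of contractions on $L^q(G\,dx)$ for $1\leq q<\infty$. Its generator is $-L_s^*$.

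\begin{proof}[Proof of Corollary \ref{cor:OU}]
Under the pairing $\int uw\,dx$, the dual of $L^q(G\,dx)$ is $L^p(m)$ with $p=q'$ and $m=(n+2s)/q$. For these values $a=1/q\leq1$. By Lemma \ref{lem:relative}, $\cE\subset L^p(m)$, so $X_{p,m}=L^p(m)$.

The points of $\Sigma$ below $a$ are $0$ and, if $q<2s$, also $\frac1{2s}$. By \eqref{moments}, the corresponding $\Pi_\nu$ are the adjoints of the maps
\[
\Pi_0^*w=\int wG\,dy,\qquad\Pi^*_{1/(2s)}w=-\sum_{i=1}^nx_i\int w\,\p_iG\,dy .
\]
These are bounded on $L^q(G\,dx)$, since $x_i\in L^q(G\,dx)$ when $q<2s$. So they are nonzero projections commuting with $S^*(t)$, and \eqref{decay} gives
\[
\Big\|S^*(t)-\sum_{\nu<1/q}e^{-\nu t}\Pi^*_\nu\Big\|_{L^q(G\,dx)\to L^q(G\,dx)}\leq C(1+t)e^{-t/q}.
\]
Hence the spectrum of $L_s^*$ in $\{\re\nu<1/q\}$ consists exactly of these one or two eigenvalues.

If $\re\nu>1/q$, the function $f_\nu$ in \eqref{continuum} is a nonzero element of the dual space that annihilates the range of $L_s^*-\nu$. So $\nu\in\spec(L_s^*)$. Taking the closure finishes the proof.
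\end{proof}

\appendix

\section{Spherical harmonics and the Gamma function}

The restrictions to $\bS$ of the homogeneous polynomials of degree $j$ form the space $\cP_j\oplus\cP_{j-2}\oplus\cdots$ \cite[Chapter IV]{SW}. This gives \eqref{Ynu}. The elements of $\cY_\nu$ have degree at most $2s\nu$, and $\Sigma$ is the image of a two-dimensional lattice. Hence
\begin{equation}\label{count}
\dim E_\nu=\dim\cY_\nu\leq C(1+\nu)^n,\qquad\sum_{\nu\in\Sigma}(1+\nu)^{-3}<\infty .
\end{equation}
On $\cY_\nu$ the eigenvalues of $-\Delta_\bS$ are at most $C(1+\nu)^2$. By the Sobolev embedding,
\begin{equation}\label{bernstein}
\|Y\|_{C^N(\bS)}\leq C_N(1+\nu)^{N+n}\|Y\|_{L^2(\bS)},\qquad Y\in\cY_\nu .
\end{equation}
If $P$ is a homogeneous polynomial of degree $j$ and $\zeta\in\bC^n$, then $2^{-j}P(\zeta)$ is the coefficient of $e^{ij\phi}$ in the trigonometric polynomial $P(\re(e^{i\phi}\zeta))$. Therefore
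\begin{equation}\label{polar}
|P(\zeta)|\leq2^j|\zeta|^j\|P\|_{L^\infty(\bS)} .
\end{equation}

By Stirling's formula, uniformly for $\nu\geq0$,
\begin{equation}\label{stirling}
\Gamma(\nu+1)\asymp(1+\nu)^{\nu+\frac12}e^{-\nu},\qquad\Gamma(\nu+\tfrac n2)\asymp(1+\nu)^{\frac n2-1}\Gamma(\nu+1).
\end{equation}
For $\mu\geq0$ and $\rho>0$,
\begin{equation}\label{basic}
\rho^\mu e^{-\rho}\leq\int_\rho^\infty y^\mu e^{-y}\,dy\leq\Gamma(\mu+1).
\end{equation}
Given $N\in\bN$, use this with $\mu=\nu-N$ if $\nu\geq N$, and with $\mu=\nu$ otherwise. We obtain
\begin{equation}\label{poisson}
(1+\nu)^N\rho^\nu e^{-\rho}\leq C_N\,\Gamma(\nu+1)(1+\rho)^N .
\end{equation}

\begin{thebibliography}{99}

\bibitem{Bargmann} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, \emph{Comm. Pure Appl. Math.} 14 (1961), 187--214.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, \emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.

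\bibitem{CFG} H. Chan, M. A. Fontelos and M. d. M. Gonz\'alez, Spectral properties of L\'evy Fokker--Planck equations, arXiv:2411.16424.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{EK} M. Escobedo and O. Kavian, Variational problems related to self-similar solutions of the heat equation, \emph{Nonlinear Anal.} 11 (1987), 1103--1133.

\bibitem{GW} Th. Gallay and C. E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$, \emph{Arch. Ration. Mech. Anal.} 163 (2002), 209--258.

\bibitem{GI} I. Gentil and C. Imbert, The L\'evy--Fokker--Planck equation: $\Phi$-entropies and convergence to equilibrium, \emph{Asymptot. Anal.} 59 (2008), 125--138.

\bibitem{Helgason} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{HLZ} J. Huang, D. Li and S. Zhang, Long-time asymptotics and invariant manifold for the fractional 2D Navier--Stokes equation, arXiv:2606.15168.

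\bibitem{IK} K. Ishige and T. Kawakami, Refined asymptotic expansions of solutions to fractional diffusion equations, arXiv:2109.14193.

\bibitem{IKM} K. Ishige, T. Kawakami and H. Michihisa, Asymptotic expansions of solutions of fractional diffusion equations, \emph{SIAM J. Math. Anal.} 49 (2017), 2167--2190.

\bibitem{JS} D. Janakiraman and K. L. Sebastian, Unusual eigenvalue spectrum and relaxation in the L\'evy Ornstein--Uhlenbeck process, \emph{Phys. Rev. E} 90 (2014), 040101.

\bibitem{MPP} G. Metafune, D. Pallara and E. Priola, Spectrum of Ornstein--Uhlenbeck operators in $L^p$ spaces with respect to invariant measures, \emph{J. Funct. Anal.} 196 (2002), 40--60.

\bibitem{MT} S. Mischler and I. Tristani, Uniform semigroup spectral analysis of the discrete, fractional and classical Fokker--Planck equations, arXiv:1507.04861.

\bibitem{Sarkar} R. Sarkar, Spectral theory for non-local Ornstein--Uhlenbeck operators, arXiv:2502.15183.

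\bibitem{SH} A. G. Stefanov and F. Hadadifard, On the sharp time decay rates for the 2D generalized quasi-geostrophic equation and the Boussinesq system, arXiv:1806.10516.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{TSP1} R. Toenjes, I. M. Sokolov and E. B. Postnikov, Non-spectral relaxation in one dimensional Ornstein--Uhlenbeck processes, \emph{Phys. Rev. Lett.} 110 (2013), 150602.

\bibitem{TSP2} R. Toenjes, I. M. Sokolov and E. B. Postnikov, Spectral properties of the fractional Fokker--Planck operator for the L\'evy flight in a harmonic potential, \emph{Eur. Phys. J. B} 87 (2014), arXiv:1410.2041.

\bibitem{Tristani} I. Tristani, Fractional Fokker--Planck equation, arXiv:1312.1652.

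\bibitem{Vazquez} J. L. V\'azquez, Asymptotic behaviour for the fractional heat equation in the Euclidean space, arXiv:1708.00821.

\end{thebibliography}

\end{document}
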